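\documentclass[leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\re}{\operatorname{Re}}

\title{\bf Polynomial stability of a three-dimensional thermoelastic system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\noindent{\bf Abstract.} {\small We study the linear system of thermoelasticity in a bounded domain of $\R^3$, with heat conduction as the only dissipation. For a generic smooth domain we prove that the energy of strong solutions is $O(1/t)$. A multiplier identity and a boundary lifting remove the longitudinal wave. This reduces the problem to an observability estimate for almost divergence free solutions of the Helmholtz equation.}

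\section{Introduction}

A thermoelastic solid heats up where it is compressed, and the conduction of this heat damps its vibrations. The rate at which this happens in a bounded body has been studied since the work of Dafermos \cite{Da}.

Let $\Omega\subset\R^3$ be a bounded domain with $C^\infty$ boundary $\Gamma$ and outer unit normal $\nu$. We normalize the density, the specific heat and the shear modulus to one. The stress produced by a displacement $u$ and a temperature variation $\theta$ is then
\[
\sigma(u,\theta)=\nabla u+\nabla u^\top+\big((b-1)\dv u-\gamma\theta\big)I,
\]
where $b>0$ and $\gamma\neq0$ are real constants. If $\kappa>0$ is the conductivity, the balance of momentum and of energy for a clamped body give
\begin{equation}\label{sys}
\left\{\begin{array}{ll}
\partial_t^2u-\Delta u-b\nabla\dv u+\gamma\nabla\theta=0&\text{in }\Omega\times(0,\infty),\\[1mm]
\partial_t\theta-\kappa\Delta\theta+\gamma\dv\partial_tu=0&\text{in }\Omega\times(0,\infty),\\[1mm]
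u=0,\quad\theta=0&\text{on }\Gamma\times(0,\infty),\\[1mm]
(u,\partial_tu,\theta)(0)=(u_0,u_1,\theta_0)&\text{in }\Omega.
\end{array}\right.
\end{equation}

\begin{remark}
The temperature is driven by $\dv\partial_t u$ only. Thus any nonzero solution of
\begin{equation}\label{over}
-\Delta u=k^2u,\quad\dv u=0\ \text{ in }\Omega,\qquad u=0\ \text{ on }\Gamma
\end{equation}
generates an undamped motion. In a solid of revolution the azimuthal eigenfields of the Laplacian solve \eqref{over}. Hence no decay result can hold for all domains.
\end{remark}

Dafermos \cite{Da} showed that the energy tends to zero when \eqref{over} has only trivial solutions. This is the case if the Dirichlet eigenvalues of $\Omega$ are simple, which is a generic property \cite{Uh}. The decay is exponential for radial solutions \cite{JMR}. In general it is not uniform, and it never is in a convex domain: see Lebeau and Zuazua \cite{LZ} and Koch \cite{Ko}. Geometric criteria for uniform decay are given in \cite{LZ} and by Burq and Lebeau \cite{BL}.

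The question is therefore whether smooth solutions decay at a polynomial rate. The closest earlier result is that of \cite{LZ}, where the rate $1/t$ is obtained for smooth plane domains without contacts of infinite order in which \eqref{over} has only trivial solutions. Duyckaerts \cite{Du} obtained polynomial decay for the related system of magnetoelasticity. To our knowledge the question has remained open for \eqref{sys} in three dimensions. The new difficulty is that a shear wave polarized perpendicularly to its plane of incidence is reflected, to leading order, without creating any dilatation.

We prove that \emph{for a generic smooth bounded domain of $\R^3$ and all values of $b,\gamma,\kappa$, the energy of every strong solution of \eqref{sys} is $O(1/t)$}. No convexity is assumed, and no feedback is added.

The reduction to an observability problem involving $\dv u$ goes back to \cite{HLP,LZ}. We carry it out with a device used by Ammari and Nicaise \cite{AN} for a piezoelectric system, following Conrad and Rao \cite{CR}. A multiplier identity is complemented by a lifting of a boundary trace, which serves as a test function and turns a boundary term into interior terms controlled by the dissipation. Here this device replaces the velocity by an almost divergence free solution of the Helmholtz equation. As in \cite{BL}, we then follow the polarization with matrix valued defect measures, which confines the energy to planar rays. Such rays cannot be perturbed away, since every triangular billiard orbit is planar. We show that concentration on them would contradict the uncertainty principle.

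Section 2 sets up the semigroup. Section 3 proves the decay under explicit assumptions on $\Omega$, and Section 4 shows that these assumptions are generic.

\section{Well-posedness of the problem}

We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and the norm of $L^2(\Omega)$, for scalar or vector complex valued functions. Let $\cL=-\Delta-b\nabla\dv$, with Dirichlet conditions, and let
\[
\ell(u,u')=(\nabla u,\nabla u')+b(\dv u,\dv u').
\]
On the space
\[
\cH=H^1_0(\Omega)^3\times L^2(\Omega)^3\times L^2(\Omega),\qquad
\|(u,v,\theta)\|_\cH^2=\ell(u,u)+\|v\|^2+\|\theta\|^2,
\]
we define
\begin{gather*}
D(\A)=(H^2\cap H^1_0)^3\times(H^1_0)^3\times(H^2\cap H^1_0),\\
\A(u,v,\theta)=(v,\,-\cL u-\gamma\nabla\theta,\,\kappa\Delta\theta-\gamma\dv v).
\end{gather*}
Then \eqref{sys} reads $U'=\A U$ with $U=(u,\partial_tu,\theta)$. The results of this section are classical \cite{Da}.

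\begin{lemma}
The operator $\A$ is maximal dissipative and has compact resolvent.
\end{lemma}

\begin{proof}
Green's formula gives
\begin{equation}\label{diss}
\re(\A U,U)_\cH=-\kappa\|\nabla\theta\|^2.
\end{equation}
To solve $(I-\A)U=(f,g,r)$, substitute $u=v+f$. The problem for $(v,\theta)\in H^1_0(\Omega)^4$ is associated with the form
\[
(v,v')+\ell(v,v')+(\theta,\theta')+\kappa(\nabla\theta,\nabla\theta')+\gamma(\nabla\theta,v')+\gamma(\dv v,\theta').
\]
This form is coercive, because the last two terms have a purely imaginary sum on the diagonal. The Lax--Milgram lemma and elliptic regularity give $U\in D(\A)$. Finally, $D(\A)$ embeds compactly in $\cH$.
\end{proof}

\begin{corollary}
For $U_0=(u_0,u_1,\theta_0)\in\cH$, problem \eqref{sys} has a unique solution $U\in C(\R_+,\cH)$, and its energy $\mathcal E(t)=\frac12\|U(t)\|_\cH^2$ is non-increasing. If $U_0\in D(\A)$, the solution is strong and $\mathcal E'(t)=-\kappa\|\nabla\theta(t)\|^2$.
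\end{corollary}

\begin{lemma}\label{axis}
If the Dirichlet eigenvalues of the scalar Laplacian in $\Omega$ are simple, then $\A$ has no spectrum on $i\R$.
\end{lemma}

\begin{proof}
Let $\A U=ikU$ with $k\in\R$. By \eqref{diss}, $\theta=0$. If $k=0$, then $v=0$ and $\cL u=0$, so $U=0$. If $k\ne0$, then $u$ solves \eqref{over}. Were $u$ nonzero, we would have $u=a\varphi$ with $a\in\C^3\setminus\{0\}$ and $\varphi$ a real eigenfunction. Then $a\cdot\nabla\varphi=0$, so $\varphi$ is constant along some real direction and vanishes. Hence $U=0$.
\end{proof}

\section{Polynomial stability}

We first describe the assumptions on $\Omega$. A \emph{periodic ray} is a sequence $(x_j)_{j\in\Z}$ in $\Gamma$, of some period $m\ge2$, whose sides $[x_j,x_{j+1}]$ lie in $\overline\Omega$ and satisfy
\begin{equation}\label{refl}
x_{j+1}=x_j+L_jq_j,\qquad q_j=q_{j-1}-2(q_{j-1}\cdot\nu_j)\nu_j.
\end{equation}
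Here $L_j>0$, $|q_j|=1$, $\nu_j=\nu(x_j)$ and $q_{j-1}\cdot\nu_j>0$. The ray is \emph{ordinary} if its open sides lie in $\Omega$. In that case $m$ reflections define a Poincar\'e map on the four-dimensional manifold of oriented lines, near the line carrying $[x_0,x_1]$. We denote its differential by $M$, and call the ray \emph{nondegenerate} if $1$ is not an eigenvalue of $M$.

Let $V$ be the span of the $q_j$, and let $S_j=d\nu(x_j)$ be the shape operator. By \eqref{refl}, $\nu_j\in V$. The ray is \emph{planar} if $\dim V\le2$. A planar ray is called \emph{twisted} in the following two cases.
\begin{itemize}
\item $\dim V=2$, and $n\cdot S_j(\nu_j\times n)\ne0$ for all $j$, where $n$ is a unit normal to $V$.
\item $\dim V=1$, so that the ray runs back and forth on one segment of length $L$, and the operators $K_j=I-LS_j$ ($j=0,1$) on $V^\perp$ are invertible and do not commute.
\end{itemize}
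Our assumptions are the following.
\begin{itemize}
\item[(A1)] No straight line has a contact of infinite order with $\Gamma$.
\item[(A2)] For every plane $\Pi$, the set $Z_\Pi$ of points $x\in\Gamma\cap\Pi$ at which $\nu(x)$ is parallel to $\Pi$ is finite.
\item[(A3)] Every planar periodic ray is ordinary, nondegenerate and twisted.
\item[(A4)] The Dirichlet eigenvalues of the scalar Laplacian in $\Omega$ are simple.
\end{itemize}

For $0<h\le1$ and $s\in\mathbb N$ we set $\|y\|_{s,h}^2=\sum_{|\alpha|\le s}\|(h\partial)^\alpha y\|^2$. We write $\|\cdot\|_{-s,h}$ for the norm dual to this one on $H^s_0(\Omega)$, and $\|\cdot\|_{s,h,\Gamma}$ for its analogue on $\Gamma$. Let $A_h=-h^2\Delta$ with Dirichlet conditions. The semiclassical Weyl quantization on $\R^3$ is denoted by $\Op$ (see \cite{Zw}). It acts on functions on $\Omega$ after extension by zero. Constants $C$ never depend on $h$.

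We use two known facts about the \emph{scalar} Dirichlet problem. Let $\Sigma$ be the quotient of $\overline\Omega\times\mathbb S^2$ obtained by identifying, over $\Gamma$, each direction with its mirror image.

\medskip\noindent{\bf (F1)} Under (A1), the generalized rays of Melrose and Sj\"ostrand define a continuous flow $\Phi_t$ on $\Sigma$. On a bounded time interval, a ray consists of finitely many segments and arcs of geodesics of $\Gamma$, and its direction jumps only at transversal reflections \cite[\S24.3]{Ho}. Suppose that $h\to0$ along a sequence, that $y\in H^2\cap H^1_0$ is bounded in $L^2$, and that $\|(h^2\Delta+1)y\|=o(h)$. Then, along a subsequence,
\[
(\Op(a)y,y)\to\int a\,d\mu\qquad\text{for all }a\in C_c^\infty(T^*\R^3),
\]
where $\mu$ is a measure on $\overline\Omega\times\mathbb S^2$ of mass $\lim\|y\|^2$. The image of $\mu$ in $\Sigma$ is invariant under $\Phi_t$. See \cite{GL,BL} and \cite[\S4]{GSW}.

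\medskip\noindent{\bf (F2)} Let $T_h(t)=\exp(-it(A_h-1)/2h)$, and extend $\Phi_t$ to $|\xi|$ near $1$ as the billiard flow with velocity $\xi$. Suppose that $\rho_0$ and $\Phi_t(\rho_0)$ lie over $\Omega$, and that the ray joining them meets $\Gamma$ only transversally. Then, for $a\in C_c^\infty(T^*\Omega)$ supported close enough to $\Phi_t(\rho_0)$,
\[
T_h(-t)\Op(a)T_h(t)=\Op(a\circ\Phi_t)+O(h)\quad\text{as operators on }L^2(\Omega).
\]
This is Egorov's theorem for transversally reflected rays; see \cite{ZZ} and \cite[Appendix A]{DZ}.

\medskip
We can now state the observability estimate.

\begin{theorem}\label{obs}
Assume (A1)--(A3). There exist $C,h_0>0$ such that
\begin{equation}\label{obsest}
\|w\|\le C\big(h^{-3/2}\|(h^2\Delta+1)w\|+h^{-1/2}\|h\dv w\|\big)
\end{equation}
for all $0<h\le h_0$ and all $w\in(H^2\cap H^1_0)^3$.
\end{theorem}

\begin{proof}
Otherwise there are sequences $h\to0$ and $w=(w_1,w_2,w_3)$ with
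\begin{equation}\label{quasi}
\|w\|=1,\qquad\|(h^2\Delta+1)w\|=o(h^{3/2}),\qquad\|h\dv w\|=o(h^{1/2}).
\end{equation}

\emph{Step 1: the energy is carried by planar rays.} Fact (F1) applies to every constant linear combination of the $w_\alpha$. By polarization, along a subsequence,
\[
(\Op(a)w_\alpha,w_\beta)\to\int a\,d\mu_{\alpha\beta},
\]
where $(\mu_{\alpha\beta})$ is a non-negative Hermitian matrix of measures whose images in $\Sigma$ are invariant. Its trace $\mu$ is a probability measure. The extension of $w$ by zero belongs to $H^1(\R^3)^3$, so \eqref{quasi} gives $\sum_\alpha\xi_\alpha\mu_{\alpha\beta}=0$.

On $\Sigma$ write $\mu_{\alpha\beta}=N_{\alpha\beta}\,\mu$, so that $\operatorname{tr}N=1$. By invariance, for $\mu$-almost every $\rho$ and every rational $t$ we have $N(\Phi_t\rho)=N(\rho)$. Hence the direction $\xi(t)$ of the ray through $\rho$ satisfies
\[
\sum_\alpha\xi_\alpha(t)N_{\alpha\beta}(\rho)=0\qquad(\beta=1,2,3)
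\]
at all rational times that are not reflection times. Take the real or imaginary part of a nonzero column of $N(\rho)$. By continuity we obtain a real vector $n\ne0$ orthogonal to all the directions of the ray. So the ray lies in a plane $\Pi$ normal to $n$.

Such a ray contains no geodesic arc of $\Gamma$. Indeed, along such an arc $\xi'$ is a multiple of $\nu$, and by (A1) it vanishes on no interval. We would get $\nu\cdot n=0$ along the arc, contrary to (A2). The ray is therefore a polygonal line, with infinitely many transversal reflections since $\Omega$ is bounded. By the law of reflection, its vertices belong to the finite set $Z_\Pi$. Some oriented side occurs twice, and so the ray is periodic. Thus $\mu$ is carried by the planar periodic rays.

\emph{Step 2: transport of the constraint.} Fix a planar periodic ray and a point $\rho_0$ on its open side $(x_0,x_1)$. Choose Euclidean coordinates in which $\rho_0=(0,e_3)$. For $(x,\xi)$ near $\rho_0$, the oriented line through $x$ with direction $\xi$ has coordinates
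\[
z=(z_1,\dots,z_4)=\Big(x_1-\frac{x_3\xi_1}{\xi_3},\ x_2-\frac{x_3\xi_2}{\xi_3},\ \frac{\xi_1}{|\xi|},\ \frac{\xi_2}{|\xi|}\Big).
\]
In this formula only, $x_1,x_2,x_3$ denote the components of $x$. Let $q_j(z)$ be the unit direction of the $j$-th side of the broken ray generated by the line $z$. We claim that, for each $j\in\Z$ and each $\chi\in C_c^\infty$ supported close enough to $\rho_0$,
\begin{equation}\label{transp}
\|\Op(\chi q_j)\cdot w\|=o(h^{1/2}),
\end{equation}
where $\Op(a)\cdot w=\sum_\alpha\Op(a_\alpha)w_\alpha$.

Choose $t$ such that $\Phi_t(\rho_0)$ lies on the open $j$-th side. Put $a=(\chi\circ\Phi_{-t})\,\xi/|\xi|$, so that $a\circ\Phi_t=\chi q_j$. The symbol $a$ is a scalar multiple of $\xi$. By \eqref{quasi} and the symbolic calculus,
\[
\|\Op(a)\cdot w\|\le C\|h\dv w\|+Ch=o(h^{1/2}).
\]
Also,
\[
\|T_h(t)w-w\|\le\frac{|t|}{2h}\|(A_h-1)w\|=o(h^{1/2}).
\]
Applying (F2) to each component gives \eqref{transp}.

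\emph{Step 3: the uncertainty principle.} By Lemma \ref{module} below, near $z=0$ each field $z_ie_\alpha$ is a finite combination of the $q_j$ with smooth coefficients. These coefficients can be absorbed in $\chi$. Hence \eqref{transp} implies, for every real $\chi$ supported close enough to $\rho_0$,
\begin{equation}\label{zi}
\|\Op(\chi z_i)w\|=o(h^{1/2}),\qquad i=1,\dots,4.
\end{equation}
In particular $\chi z_i=0$ $\mu$-almost everywhere. The operators in \eqref{zi} are self-adjoint, so
\[
\frac ih\big([\Op(\chi z_3),\Op(\chi z_1)]w,w\big)\to0.
\]
The left-hand side also converges to
\[
\int\{\chi z_3,\chi z_1\}\,d\mu=\int\chi^2\{z_3,z_1\}\,d\mu,
\]
where we used that the terms containing a derivative of $\chi$ have a factor $\chi z_1$ or $\chi z_3$. Since $\{z_3,z_1\}(\rho_0)=1$, the measure $\mu$ vanishes near $\rho_0$.

By invariance, the support of $\mu$ meets no planar periodic ray. Together with Step 1 this gives $\mu=0$, a contradiction.
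\end{proof}

\begin{theorem}\label{main}
Assume (A1)--(A4). There exists $C>0$ such that, for all $U_0\in D(\A)$,
\begin{equation}\label{decay}
\mathcal E(t)\le\frac C{1+t}\big(\|U_0\|_\cH^2+\|\A U_0\|_\cH^2\big),\qquad t\ge0.
\end{equation}
\end{theorem}

\begin{proof}
Borichev and Tomilov \cite{BT} proved that a bounded semigroup on a Hilbert space, whose generator has no spectrum on $i\R$, satisfies $\|e^{t\A}\A^{-1}\|=O(t^{-1/2})$ as soon as
\begin{equation}\label{res}
\|(ik-\A)^{-1}\|=O(k^2)\qquad(|k|\to\infty).
\end{equation}
By Lemma \ref{axis} it suffices to prove \eqref{res}, and by complex conjugation we may take $k>0$.

If \eqref{res} fails, there are sequences $h=1/k\to0$ and $U=(u,v,\theta)\in D(\A)$ with $\|U\|_\cH=1$ such that
\begin{equation}\label{reseq}
iku-v=f,\qquad ikv+\cL u+\gamma\nabla\theta=g,\qquad ik\theta-\kappa\Delta\theta+\gamma\dv v=r,
\end{equation}
where $\|(f,g,r)\|_\cH=o(h^2)$. By \eqref{diss} and Poincar\'e's inequality,
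\[
\|\theta\|+\|\nabla\theta\|=o(h).
\]
Testing the second equation of \eqref{reseq} with $u$, and using the first, gives $\ell(u,u)=\|v\|^2+o(1)$. Hence $\|v\|^2\to1/2$. Moreover \eqref{reseq} yields
\[
(h^2\cL-1)v=ih(g-\gamma\nabla\theta)-h^2\cL f,\qquad
\gamma h\dv v=hr-i\theta+\kappa h\Delta\theta.
\]
Therefore
\begin{equation}\label{lame}
\|(h^2\cL-1)v\|_{-1,h}=o(h^2),\qquad\|h\dv v\|_{-1,h}=o(h).
\end{equation}
Lemma \ref{shear} below now provides $w$ with $\|w\|^2\to1/2$ for which the right-hand side of \eqref{obsest} tends to zero. This contradicts Theorem \ref{obs}.
\end{proof}

\begin{remark}
By \cite{LZ}, the norm of $\A U_0$ cannot be removed from \eqref{decay} when $\Omega$ is convex. We do not claim that the exponent in \eqref{decay} is optimal.
\end{remark}

Two lemmas were left unproved. The first says that the directions of nearby rays leave no room for a polarization, except on the periodic ray itself.

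\begin{lemma}\label{module}
Consider a planar periodic ray that is ordinary, nondegenerate and twisted. For $1\le i\le4$ and $e\in\R^3$, the field $z\mapsto z_ie$ is, near $z=0$, a finite sum $\sum_jc_j(z)q_j(z)$ with smooth coefficients $c_j$.
\end{lemma}

\begin{proof}
Let $m$ be the least period and let $\pi$ be the orthogonal projection on $V^\perp$. We first show that
\begin{equation}\label{span}
\text{the maps }\pi\,dq_j(0),\ j\in\Z,\text{ span }\operatorname{Hom}(\R^4,V^\perp).
\end{equation}
Let $(n_\alpha)$ be an orthonormal basis of $V^\perp$. If \eqref{span} fails, there is a nonzero family $(a^\alpha)$ of vectors of $\C^4$ such that
\begin{equation}\label{ann}
\sum_\alpha n_\alpha\cdot dq_j(0)a^\alpha=0\qquad\text{for all }j.
\end{equation}
Since $dq_{j+m}(0)=dq_j(0)M$, the space of such families is invariant under $M$. We may thus assume that $Ma^\alpha=\lambda a^\alpha$ for all $\alpha$. Here $\lambda\ne0$ because $M$ is invertible, and $\lambda\neq1$ by nondegeneracy.

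Let $\dot x_j^\alpha$ and $\dot q_j^\alpha$ be the derivatives of the vertices and of the directions along $a^\alpha$. Then $\dot x_{j+m}^\alpha=\lambda\dot x_j^\alpha$, and the pair $(\dot x_0^\alpha,\dot x_1^\alpha)$ determines $a^\alpha$. Differentiating the first relation in \eqref{refl} gives
\[
n_\alpha\cdot(\dot x_{j+1}^\alpha-\dot x_j^\alpha)=L_j\,n_\alpha\cdot\dot q_j^\alpha.
\]
By \eqref{ann}, the number $\sum_\alpha n_\alpha\cdot\dot x_j^\alpha$ does not depend on $j$. It is multiplied by $\lambda\ne1$ after one period, so
\begin{equation}\label{trace0}
\sum_\alpha n_\alpha\cdot\dot x_j^\alpha=0\qquad\text{for all }j.
\end{equation}

Suppose first that $\dim V=2$, and drop the index $\alpha$. The vector $\dot x_j$ is tangent to $\Gamma$ and orthogonal to $n$, hence a multiple of $\nu_j\times n$. Differentiate the second relation in \eqref{refl} and use $n\cdot\nu_j=0$. This gives
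\[
0=n\cdot(\dot q_j-\dot q_{j-1})=-2(q_{j-1}\cdot\nu_j)\,n\cdot S_j\dot x_j.
\]
As the ray is twisted, all the $\dot x_j$ vanish. So $a=0$, a contradiction.

Suppose next that $\dim V=1$, so that $m=2$. Let $Y_j$ be the $2\times2$ matrix with columns $\dot x_j^1,\dot x_j^2$ in the basis $(n_1,n_2)$. Differentiating \eqref{refl} gives
\[
L\dot q_j^\alpha=\dot x_{j+1}^\alpha-\dot x_j^\alpha,\qquad
\dot q_j^\alpha-\dot q_{j-1}^\alpha=-2S_j\dot x_j^\alpha.
\]
Hence $Y_{j+1}+Y_{j-1}=2K_jY_j$. Since $Y_{j+2}=\lambda Y_j$, we find
\begin{equation}\label{jac}
(1+\lambda^{-1})Y_1=2K_0Y_0,\qquad(1+\lambda)Y_0=2K_1Y_1.
\end{equation}
The $K_j$ are invertible and $(Y_0,Y_1)\ne0$. It follows that $\lambda\ne-1$ and that both $Y_0$ and $Y_1$ are nonzero.

By \eqref{jac}, the columns of $Y_0$ lie in one eigenspace of $K_1K_0$. This matrix is not scalar, since $K_0$ and $K_1$ do not commute. Therefore $Y_0=yc^\top$ and $Y_1=y'c^\top$ with nonzero $y,y',c\in\C^2$. Now \eqref{trace0} says that $\operatorname{tr}Y_j=0$, that is, $c^\top y=c^\top y'=0$. So $y'$ is a multiple of $y$, and by \eqref{jac} the vector $y$ is an eigenvector of both $K_0$ and $K_1$. Two real symmetric $2\times2$ matrices with a common eigenvector commute. This contradiction proves \eqref{span}.

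Let $\mathcal I$ be the space of germs at $z=0$ of finite sums $\sum c_j(z)q_j(z)$. Let $\mathcal J$ be the space of germs of smooth fields that are $O(|z|^2)$. Every $e\in V$ is a combination of the $q_j(0)$, so every linear map from $\R^4$ to $V$ lies in $\mathcal I+\mathcal J$.

The field $q_{j+m}-q_j$ vanishes at $0$, and its differential there is $dq_j(0)(M-I)$. Hence this linear map lies in $\mathcal I+\mathcal J$, and so does $\pi\,dq_j(0)(M-I)$. Since $M-I$ is invertible, \eqref{span} shows that all linear maps from $\R^4$ to $\R^3$ lie in $\mathcal I+\mathcal J$.

Denote by $g_1,\dots,g_{12}$ the fields $z_ie_\alpha$. By Taylor's formula,
\[
g_l-\sum_{l'}B_{ll'}(z)\,g_{l'}\in\mathcal I
\]
for some smooth matrix $B$ with $B(0)=0$. Inverting $I-B(z)$ gives $g_l\in\mathcal I$ for every $l$.
\end{proof}

It remains to pass from the Lam\'e operator in \eqref{lame} to the Laplacian. We cannot simply treat $bh^2\nabla\dv v$ as a source term, since it is too large for \eqref{obsest}. However, this term solves a Helmholtz equation at the longitudinal frequency. It therefore interacts with shear waves only through a boundary integral. We bound one factor of this integral with a multiplier and the other with a lifting. The first of these bounds is of the type used for eigenfunctions in \cite{HT}.

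\begin{lemma}\label{mult}
Let $I\subset[0,2]$ be an interval of length at most $h$. For $y$ in the range of the spectral projector $\mathbf 1_I(A_h)$,
\[
\|h\partial_\nu y\|_{6,h,\Gamma}\le C\|y\|.
\]
\end{lemma}

\begin{proof}
Fix $s\in I$ and a smooth real vector field $X$ on $\overline\Omega$ equal to $\nu$ on $\Gamma$. For $\phi\in H^2\cap H^1_0$, the multiplier $X\cdot\nabla\bar\phi$ gives the identity
\begin{align*}
\int_\Gamma|h\partial_\nu\phi|^2\,dS={}&2\re\int_\Omega\big((h^2\Delta+s)\phi\big)\,X\cdot\nabla\bar\phi\,dx
+2h^2\re\int_\Omega\sum_{i,j}\partial_iX_j\,\partial_i\phi\,\partial_j\bar\phi\,dx\\
&+\int_\Omega\dv X\,\big(s|\phi|^2-h^2|\nabla\phi|^2\big)\,dx.
\end{align*}
Consequently
\begin{equation}\label{rellich}
\|h\partial_\nu\phi\|_{L^2(\Gamma)}\le C\big(\|\phi\|_{1,h}+h^{-1}\|(h^2\Delta+s)\phi\|\big).
\end{equation}
Elliptic regularity gives $\|y\|_{l,h}\le C_l\|y\|$ for every $l$. Applied to $(A_h-s)y$, which lies in the same range, it also gives $\|(h^2\Delta+s)y\|_{l,h}\le C_lh\|y\|$.

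Let $Q=(hX_1)\cdots(hX_l)$ with $l\le6$. Here the $X_i$ are vector fields on $\Gamma$, extended to be constant in normal coordinates near $\Gamma$ and then cut off. The function $Qy$ vanishes on $\Gamma$, and $\partial_\nu Qy=Q\partial_\nu y$ there. The commutator $[h^2\Delta,Q]$ is $h$ times a semiclassical differential operator, so $\|(h^2\Delta+s)Qy\|\le Ch\|y\|$. We conclude by applying \eqref{rellich} to $Qy$.
\end{proof}

From now on we set $\beta=1/(1+b)\in(0,1)$.

\begin{lemma}\label{lift}
For small $h$, all $G\in C^\infty(\overline\Omega)$ and all $\psi\in C^\infty(\Gamma)$,
\[
\Big|\int_\Gamma G\psi\,dS\Big|\le Ch^{-1/2}\big(\|G\|_{-2,h}+\|(h^2\Delta+\beta)G\|\big)\|\psi\|_{6,h,\Gamma}.
\]
\end{lemma}

\begin{proof}
Let $d$ be the distance to $\Gamma$. In normal coordinates, $\Delta=\partial_d^2+a\,\partial_d+\Delta_d$, where $a=a_0+a_1d+O(d^2)$, $\Delta_d$ is tangential, and $\Delta_0=\Delta_\Gamma$. Put $\tau=d/h$, and fix $\chi\in C_c^\infty(\R)$ equal to $1$ near $0$. We define the lifting
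\[
\zeta=\chi(\tau)\big(\tau\psi+\tau^2\psi_2+\tau^3\psi_3\big),
\]
where
\[
2\psi_2=-ha_0\psi,\qquad 6\psi_3=-2ha_0\psi_2-(h^2a_1+h^2\Delta_\Gamma+\beta)\psi.
\]
Then $\zeta=0$ and $h\partial_\nu\zeta=-\psi$ on $\Gamma$. The choice of $\psi_2$ and $\psi_3$ cancels the terms of order $0$ and $1$ in $\tau$ in $(h^2\Delta+\beta)\zeta$, so that
\[
(h^2\Delta+\beta)\zeta\in H^2_0(\Omega).
\]
Since $\zeta$ is supported in a layer of width $O(h)$, we have $\|\zeta\|_{4,h}\le Ch^{1/2}\|\psi\|_{6,h,\Gamma}$. The result now follows from Green's formula
\[
h\int_\Gamma G\psi\,dS=\int_\Omega\zeta\,(h^2\Delta+\beta)G\,dx-\int_\Omega G\,(h^2\Delta+\beta)\zeta\,dx.\qedhere
\]
\end{proof}

\begin{lemma}\label{shear}
Let $h\to0$ along a sequence, and let $v\in H^1_0(\Omega)^3$ be bounded in $L^2$ and satisfy \eqref{lame}. Then there exists $w\in(H^2\cap H^1_0)^3$ such that
\[
\|v-w\|\to0,\qquad\|(h^2\Delta+1)w\|=o(h^{3/2}),\qquad\|h\dv w\|=o(h^{1/2}).
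\]
\end{lemma}

\begin{proof}
By \eqref{lame} and the spectral theorem, replacing $v$ by $\mathbf 1_{[1/2,2]}(h^2\cL)v$ changes it by $o(h^2)$ in the norm $\|\cdot\|_{1,h}$. We make this replacement, which preserves \eqref{lame}. Set
\[
R=(h^2\cL-1)v,\qquad p=h\dv v,\qquad G=h\nabla p.
\]
Elliptic regularity now gives $\|v\|_{l,h}\le C_l$ and $\|R\|_{l,h}=o(h^2)$ for every $l$.

We have $\|p\|_{-1,h}=o(h)$, and therefore
\begin{equation}\label{pL2}
\|G\|_{-2,h}=o(h),\qquad\|p\|^2\le C\|p\|_{-1,h}\|p\|_{1,h}=o(h).
\end{equation}
The interpolation inequality used here follows from Plancherel's formula, after extending $p$ by a reflection operator that is bounded on $H^{-1}$, $L^2$ and $H^1$.

The definition of $R$ reads
\begin{equation}\label{src}
(A_h-1)v=bG+R.
\end{equation}
Applying $h^2\nabla\dv$ to \eqref{src} gives $(h^2\Delta+\beta)G=-\beta h^2\nabla\dv R$. Thus
\begin{equation}\label{long}
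\|(h^2\Delta+\beta)G\|=o(h^2).
\end{equation}

Put $\eta=(1-\beta)/2$. For the integers $j$ such that
\[
I_j=[1+jh,\,1+(j+1)h)\subset[1-\eta,1+\eta],
\]
let $P_j=\mathbf 1_{I_j}(A_h)$. Take $\phi$ of norm one in the range of $P_j$. Since $I_j$ is at distance at least $\eta$ from $\beta$, we can write $\phi=(A_h-\beta)y$ with $y$ in the range of $P_j$ and $\|y\|\le1/\eta$. By Green's formula,
\[
(G,\phi)=-\big((h^2\Delta+\beta)G,y\big)-h\int_\Gamma G\cdot h\partial_\nu\bar y\,dS.
\]
Lemmas \ref{mult} and \ref{lift}, with \eqref{pL2} and \eqref{long}, show that the boundary integral is $o(h^{1/2})$. Hence $(G,\phi)=o(h^{3/2})$, uniformly in $j$ and $\phi$. By \eqref{src},
\begin{equation}\label{cluster}
\sup_j\|(A_h-1)P_jv\|=o(h^{3/2}).
\end{equation}

We take $w=(P_{-1}+P_0)v$. By \eqref{cluster}, $\|(h^2\Delta+1)w\|=o(h^{3/2})$. For $j\ne-1,0$, the interval $I_j$ is at distance at least $|j|h/2$ from $1$. Therefore
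\[
\Big\|\sum_{j\ne-1,0}P_jv\Big\|_{1,h}^2\le o(h)\sum_{j\ne0}j^{-2}=o(h).
\]
The remaining part $v'=v-\sum_jP_jv$ has its spectrum at distance at least $\eta/2$ from $1$ when $h$ is small. By \eqref{src} and \eqref{pL2},
\[
\|v'\|_{1,h}\le C\|(A_h-1)v\|_{-1,h}\le C(\|p\|+\|R\|)=o(h^{1/2}).
\]
So $\|v-w\|_{1,h}=o(h^{1/2})$. With \eqref{pL2}, this also gives $\|h\dv w\|=o(h^{1/2})$.
\end{proof}

\section{Genericity of the assumptions}

We give the set of smooth bounded domains of $\R^3$ its $C^\infty$ topology. The domains near $\Omega$ are those bounded by the normal graphs $\{x+\varphi(x)\nu(x):x\in\Gamma\}$, with $\varphi$ small in $C^\infty(\Gamma)$. This is a Baire space.

\begin{theorem}
Assumptions (A1)--(A4) hold on a countable intersection of open dense sets of domains. On this residual set, \eqref{decay} holds for all $b>0$, $\kappa>0$ and $\gamma\ne0$.
\end{theorem}

\begin{proof}
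\emph{Assumptions (A1) and (A2).} Let $x\in\Gamma$, let $\tau$ be a unit tangent vector at $x$, and put $n=\nu(x)\times\tau$. Near $x$, write $\Gamma$ as the set of points $x+y_1\tau+y_2n+f(y)\nu(x)$. Define
\[
F_1(x,\tau)=\big(\partial_1^jf(0)\big)_{2\le j\le5},\qquad
F_2(x,\tau)=\big(\partial_1^j\partial_2f(0)\big)_{1\le j\le4}.
\]
If $F_1$ never vanishes, then (A1) holds. If $F_2$ never vanishes, then (A2) holds. Indeed, at an accumulation point $x$ of a set $Z_\Pi$ we can choose $n$ normal to $\Pi$. The zeros of $y_1\mapsto\partial_2f(y_1,0)$ then accumulate at $0$, which forces $F_2(x,\tau)=0$.

Each $F_i$ maps the unit tangent bundle of $\Gamma$, a compact manifold of dimension three, to $\R^4$. Its nonvanishing is thus an open condition. It is also dense. Normal perturbations with zero $1$-jet at $x$ change the Taylor coefficients of $f$ of orders $2$ to $5$ arbitrarily. By compactness, there is a finite-dimensional family of small perturbations for which $F_i$, as a function of $(x,\tau)$ and the parameters, is a submersion. Since $3<4$, the parametric transversality theorem shows that $F_i$ has no zero for almost every value of the parameters.

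\emph{Assumption (A3).} We use the theorem of Petkov and Stoyanov \cite{PS1}, \cite[Chapter 6]{PS2}: for a residual set of smooth compact hypersurfaces, every periodic ray is ordinary and its linearized Poincar\'e map has no root of unity as an eigenvalue.

For $N\ge2$, let $\mathcal R_N(\Omega)$ be the set of periodic rays with a marked period $m\le N$, not necessarily the least one, such that $L_j\ge1/N$ and $q_{j-1}\cdot\nu_j\ge1/N$ for all $j$. This set is compact. Moreover, if $\Omega_i\to\Omega$, any limit of elements of $\mathcal R_N(\Omega_i)$ belongs to $\mathcal R_N(\Omega)$.

By the implicit function theorem, an ordinary ray that is nondegenerate for its marked period is isolated. It also has a unique continuation to nearby domains, with the same two properties. Suppose that all rays of $\mathcal R_N(\Omega)$ have these properties. Then $\mathcal R_N(\Omega)$ is finite, and for $\Omega'$ near $\Omega$ every element of $\mathcal R_N(\Omega')$ is the continuation of an element of $\mathcal R_N(\Omega)$.

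Let $\mathcal U_N$ be the set of such domains for which, in addition, the planar rays of $\mathcal R_N(\Omega)$ are twisted. This set is open, for the following reasons. A nonplanar ray continues to a nonplanar ray. A twisted ray with $\dim V=2$ continues to a ray that is nonplanar or twisted. A ray with $\dim V=1$ has least period two, and by uniqueness so does its continuation, which is again twisted.

To prove that $\mathcal U_N$ is dense, start from a domain given by the theorem of Petkov and Stoyanov. Perturb $\Gamma$ near the finitely many vertices of the rays in $\mathcal R_N(\Omega)$, keeping these points and their tangent planes fixed. Each of these rays is then its own continuation. Such perturbations, arbitrarily small in $C^\infty$, allow independent small changes of the shape operators at the vertices. A given planar ray fails to be twisted only if these operators lie in a proper algebraic subset. We can avoid finitely many such subsets, so $\mathcal U_N$ is dense. Assumption (A3) holds on $\bigcap_N\mathcal U_N$.

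\emph{Assumption (A4).} The set of domains whose first $N$ Dirichlet eigenvalues are simple is open in the $C^2$ topology. By \cite{Uh} it is dense in the $C^l$ topology for every large $l$, and hence in the $C^\infty$ topology. We intersect these sets over $N$.

The assumptions do not involve $b,\kappa,\gamma$, so the last assertion follows from Theorem \ref{main}.
\end{proof}

\end{document}
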